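\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{Translation invariant purifications of generic and noisy matrix product density operators}
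\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract.} A translation invariant matrix product density operator is a family of positive operators, one for each size of a ring, generated by a single tensor. The purification problem asks when such a family is the marginal of one translation invariant matrix product state. An undecidability argument of De las Cuevas, Cubitt, Cirac, Wolf and P\'erez-Garc\'ia shows that this is not always so. We prove that the failure is exceptional. If positivity survives small local errors in the tensor, then there is an exact purification valid for all ring sizes, and this condition characterizes the positive definite families that have a faithful purification. Consequently, every normal matrix product density operator becomes purifiable under arbitrarily weak depolarizing noise, and positivity is equivalent to purifiability for all tensors outside a closed set of measure zero. Two explicit examples of bond dimension four show that neither normality nor noise can be dispensed with. The proof combines contraction in the Hilbert metric with a noncommutative factorization and a random change of basis.
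\end{abstract}

\maketitle

\section{Introduction}

In 2004 Verstraete, Garc\'ia-Ripoll and Cirac \cite{VGC}, and at the same time Zwolak and Vidal \cite{ZV}, proposed to describe mixed states of a quantum spin chain by products of matrices. Two forms of this description have been in use since. In the first, the entries of the density matrix are themselves matrix products, and nothing in the tensor guarantees positivity. In the second, the state is the marginal of a pure matrix product state, and positivity is automatic. The question of how far apart the two forms are goes back, for the infinite chain, to Fannes, Nachtergaele and Werner \cite{FNW}.

The main answers so far have been negative. For inhomogeneous chains, the bond dimension of a purification cannot be bounded by that of the density operator \cite{DSPC}. Positivity for all system sizes is undecidable, as was shown by Kliesch, Gross and Eisert \cite{KGE}, who asked for classes of instances in which it can be guaranteed. De las Cuevas, Cubitt, Cirac, Wolf and P\'erez-Garc\'ia \cite{DCCWP} then proved that some translation invariant families on rings have no translation invariant purification of any finite bond dimension. Their argument does not exhibit such a family. On the infinite chain, finitely correlated processes without a finite quantum realization were constructed in \cite{FLW}; see also \cite{MW}. Recent structural work accordingly takes the purified form as a starting point \cite{SCTS,YLC}. To our knowledge it has remained open which positive tensors can be purified, whether the obstruction of \cite{DCCWP} is typical, and whether it survives noise.

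We answer the first question for faithful purifications and for almost all tensors, and we settle the other two. Call a tensor {\em robustly positive} if the operators that it generates stay positive when it is slightly perturbed, independently at each site. Theorem \ref{thm:main} shows that such a tensor has an exact purification, the same for all ring sizes. In fact its states are mixtures of products of blocks of bounded length, selected by a finite classical chain. Theorem \ref{thm:noise} shows that any amount of depolarizing noise makes a normal matrix product density operator robustly positive. Theorem \ref{thm:generic} shows that the tensors to which the obstruction of \cite{DCCWP} applies lie in a closed null set. Theorem \ref{thm:examples} gives explicit members of this set, one of which resists noise.

The closest positive results are of two kinds. When the sites have dimension one, a tensor is a single real matrix, and Theorem \ref{thm:main} gives the positive trace case of the theorem of Boyle and Handelman \cite{BH} on the nonzero spectra of nonnegative matrices. A constructive proof of that case is due to Laffey \cite{Laffey}, and an application to the spectra of quantum channels to Wolf and P\'erez-Garc\'ia \cite{WPG}. From this literature we take the use of polynomial matrices and power series \cite{KOR} and of high roots of a characteristic polynomial \cite{LLS}. There one number has to be matched for each $N$, whereas here it is an operator on $N$ sites. Secondly, Gibbs states of spin chains were recently shown to be mixtures of matrix product states of bounded bond dimension \cite{BCP}, and even of products of bounded blocks \cite{PSBM}. Our block decomposition is of the same type, but it assumes no Hamiltonian and is generated by one tensor on all rings.

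Section \ref{sec:hilbert} recalls Birkhoff's contraction theorem and draws from it a lemma on cones of matrices. Section \ref{sec:problem} formulates the problem and the main theorem, and Section \ref{sec:construction} contains the construction that proves it. Noisy and generic tensors are treated in Section \ref{sec:noise}, and the examples in Section \ref{sec:examples}.

\section{The Hilbert metric}\label{sec:hilbert}

Let $\cK$ be a {\em proper} cone in a finite-dimensional real vector space. That is, $\cK$ is closed and convex, has nonempty interior, and contains no line. Write $x\preceq y$ for $y-x\in\cK$. The Hilbert distance between two interior rays is
\[
d_H(x,y)=\log\inf\{\beta/\alpha \mid \alpha,\beta>0,\ \alpha y\preceq x\preceq \beta y\}.
\]
If a linear map sends $\cK\setminus\{0\}$ into the interior of $\cK$, then the image has finite diameter $\Delta$, because $\cK$ has a compact base (compare the treatment of positivity improving Kraus maps in \cite{GP}). The following classical result then applies.

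\begin{thm}[\cite{Birkhoff,Vandergraft}]\label{thm:birkhoff}
Let $\cE$ be a linear map that sends $\cK\setminus\{0\}$ into the interior of the proper cone $\cK$. Then $\cE$ contracts $d_H$ by the factor $\tanh(\Delta/4)<1$. Its spectral radius is an algebraically simple eigenvalue, which exceeds all other eigenvalues in modulus and has an eigenvector in the interior of $\cK$.
\end{thm}

We use it to pass from positivity of traces to positivity of matrix elements. A {\em real form} of $M_D(\bbC)$ is a real subalgebra $\fA$ with $M_D(\bbC)=\fA\oplus i\fA$. The main example is $M_D(\bbR)$.

\begin{lemma}\label{lem:rankone}
Let $\cK$ be a closed convex cone with nonempty interior in a real form $\fA$. Suppose that $\cK$ is closed under products and that the trace is nonnegative on $\cK$. Then the interior of $\cK$ contains a matrix of rank one with positive trace.
\end{lemma}

\noindent{\bf Proof:} If $\pm X\in\cK$, then $\tr XY=0$ for all $Y\in\cK$, so $X=0$. Thus $\cK$ is proper. Fix an interior point $T$ and put $\cE(X)=TXT$.

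Let $X\in\cK\setminus\{0\}$, and let $\varphi\neq0$ be a linear functional that is nonnegative on $\cK$. The bilinear form $(Y,Y')\mapsto\varphi(YXY')$ is nonnegative on $\cK\times\cK$. If it vanished at the interior point $(T,T)$, it would vanish identically. This is impossible, since the matrices $YXY'$ span $\fA$. Hence $\cE(X)$ is an interior point, and Theorem \ref{thm:birkhoff} applies.

The eigenvalues of $\cE$ are the products $\lambda_i\lambda_j$ of eigenvalues of $T$. So $T$ has only one eigenvalue of maximal modulus, counted with multiplicity. The interior eigenvector of $\cE$ is therefore a nonzero multiple of the corresponding rank one spectral projection of $T$. Its trace is nonzero, and hence positive. \hfill$\Box$

\section{The purification problem on a ring}\label{sec:problem}

\subsection{Matrix product density operators}

Let $H_k$ be the real vector space of Hermitian operators on $(\bbC^d)^{\otimes k}$, with $H_0=\bbR$, and let $\one_k\in H_k$ be the identity operator. We make $H=\bigoplus_{k\ge0}H_k$ into a graded algebra whose product is the {\em tensor product}, written as juxtaposition. Products of positive semidefinite elements are positive semidefinite, and likewise for positive definite ones. Matrices with entries in $H$ are multiplied in the usual way. The sum of the diagonal entries of such a matrix is denoted by $\tr$. The physical trace $\Tr:H_k\to\bbR$, and any other linear map on $H_k$, acts on matrices entry by entry.

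A {\em tensor} of bond dimension $D$ is a matrix $A\in M_D(H_1)$. It generates the translation invariant operators
\[
\rho_N(A)=\tr A^N\in H_N,\qquad N=1,2,\ldots
\]
If $A=\sum_a X_aA_a$ for a basis $(X_a)$ of $H_1$ and real matrices $A_a$, this is the familiar expression $\sum\tr(A_{a_1}\cdots A_{a_N})\,X_{a_1}\otimes\cdots\otimes X_{a_N}$. Complex matrices $A_a$ are discussed in Remark \ref{rem:complex}.

\begin{defn}{\em
The tensor $A$ is {\em positive} if $\rho_N(A)\ge0$ for all $N$. It is {\em robustly positive} if it has an open neighborhood $\cU\subset M_D(H_1)$ such that
\[
\tr(A_1A_2\cdots A_N)\ge0\qquad\mbox{for all $N\ge1$ and all $A_1,\ldots,A_N\in\cU$}.
\]
It is {\em normal} if, for all large $k$, the products $A_{a_1}\cdots A_{a_k}$ span the full matrix algebra. Equivalently, the $D^2$ entries of $A^k$ are linearly independent.}
\end{defn}

Normality is the usual notion of injectivity after blocking. The robustly positive tensors form an open set. It is nonempty, since it contains every tensor whose entries are all positive definite. The following criterion will be used twice.

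\begin{lemma}\label{lem:criterion}
Let $\cC_k\subset M_D(H_k)$, $k\ge k_0$, be sets of matrices with positive semidefinite trace such that $\cC_k\cC_l\subset\cC_{k+l}$. If $A^k$ is an interior point of $\cC_k$ for all $k\ge k_0$, and $\rho_N(A)>0$ for $N<k_0$, then $A$ is robustly positive.
\end{lemma}

\noindent{\bf Proof:} Choose $\cU$ so small that products of $k$ of its elements have positive definite trace for $k<k_0$ and lie in $\cC_k$ for $k_0\le k<2k_0$. Any longer product splits into factors of the latter kind. \hfill$\Box$

\subsection{Purifications}

Matrices $K^{s\alpha}\in M_{D'}(\bbC)$, with a physical index $1\le s\le d$ and a finite ancilla index $\alpha$, define the matrix product states
\[
|\Psi_N\rangle=\sum\tr(K^{s_1\alpha_1}\cdots K^{s_N\alpha_N})\,|s_1\alpha_1\cdots s_N\alpha_N\rangle .
\]
Tracing out the ancillas gives $\rho_N(B)$, where $B$ is the tensor
\begin{equation}\label{eq:cp}
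B:\ \omega\mapsto\sum_{s,t,\alpha}|s\rangle\langle t|\otimes K^{s\alpha}\omega(K^{t\alpha})^\dagger .
\end{equation}
Its bond space is the real space of Hermitian $D'\times D'$ matrices $\omega$.

In the same way, a matrix over $H_k$ on this bond space is a linear map from operators on $\bbC^{D'}$ to operators on $(\bbC^d)^{\otimes k}\otimes\bbC^{D'}$. We call the matrix {\em completely positive} if this map is, and {\em strictly} so if the Choi matrix of the map is positive definite. The strictly completely positive matrices form the interior of the cone of completely positive ones. Products of completely positive matrices are completely positive and have positive semidefinite trace. By the Kraus representation, the completely positive tensors are exactly those of the form (\ref{eq:cp}).

\begin{problem}\label{prob}{\em
Given a positive tensor $A$, find a completely positive tensor $B$, of any finite bond dimension, such that $\rho_N(B)=\rho_N(A)$ for all $N\ge1$.}
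\end{problem}

Such a $B$ is a {\em purification} of the family $(\rho_N(A))$. We call it {\em faithful} if $B^k$ is strictly completely positive for all large $k$. The version of the problem in \cite{DCCWP} asks only for $\rho_N(B)=c_N\rho_N(A)$ with constants $c_N>0$. Our positive results give equality, and our examples exclude proportionality.

\subsection{Block Markov models and the main theorem}

\begin{defn}{\em
A {\em block Markov model} is a finite, strongly connected directed multigraph in which each edge $e$ has a length $k_e\ge1$ and carries a positive definite operator $X_e\in H_{k_e}$, and which has a loop of length one. It generates the operators
\begin{equation}\label{eq:tiling}
\rho_N=\sum_{(e_1,\ldots,e_j)}\ \sum_{l=0}^{k_{e_1}-1}\tau^l(X_{e_1}\cdots X_{e_j}).
\end{equation}
The outer sum is over the closed walks of total length $N$, and $\tau$ is the cyclic shift that moves the first site to the end.}
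\end{defn}

The terms of (\ref{eq:tiling}) correspond to the tilings of the ring by arcs that are labelled by consecutive edges, with $e_1$ covering the first site. So $\rho_N$ is translation invariant. It is a mixture of products of states on blocks whose length is bounded independently of $N$. Our main result is the following.

\begin{thm}\label{thm:main}
For a family of operators $\rho_N\in H_N$, $N\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] It is generated by a robustly positive tensor.
\item[(b)] It is generated by a block Markov model.
\item[(c)] Every $\rho_N$ is positive definite, and the family has a faithful purification.
\end{itemize}
In particular, Problem \ref{prob} has a solution for every robustly positive tensor.
\end{thm}

The substance of the theorem is that (a) implies (b), which is proved in Section \ref{sec:construction}. We dispose of the other two implications first.

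\noindent{\bf Proof that (c) implies (a):} Apply Lemma \ref{lem:criterion} to the purification, with $\cC_k$ the cone of completely positive matrices. \hfill$\Box$

\noindent{\bf Proof that (b) implies (c):} The loop of length one gives $\rho_N>0$. Let
\[
\Lambda_p(X)=(1-p)X+\frac pd\,(\Tr X)\one_1
\]
be the depolarizing channel. For small $p>0$ we have $X_e=\Lambda_p^{\otimes k_e}(X_e')$ with $X'_e>0$ for all $e$. Write $X'_e=\sum_a|\xi_{e,a}\rangle\langle\xi_{e,a}|$. The vectors $\xi_{e,a}$ span $(\bbC^d)^{\otimes k_e}$.

Take a space with an orthonormal basis that consists of the vertices and of the pairs $(e,w)$, where $w$ is a nonempty word in $\{1,\ldots,d\}$ of length less than $k_e$. For an edge $e$ from $i$ to $j$, identify $(e,\emptyset)$ with $j$ and put
\[
K^{s,(e,0,a)}=\sum_{|w|=k_e-1}\xi_{e,a}(sw)\,|i\rangle\langle e,w|,\qquad
K^{s,(e,l)}=\sum_{|w|=k_e-l-1}|e,sw\rangle\langle e,w|\quad(1\le l<k_e).
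\]
A cyclic word of ancilla labels has nonzero amplitude only if it spells a tiling, with a choice of $a$ on each arc. The physical state attached to it is then the product of the vectors $\xi_{e,a}$ on the arcs. Hence the tensor $B'$ given by (\ref{eq:cp}) generates (\ref{eq:tiling}) with $X'_e$ in place of $X_e$.

Linear combinations of products of these matrices give the matrix units $|i\rangle\langle e,w|$ and $|e,w\rangle\langle j|$. Any two vertices are joined by walks of every large total length. So, for large $k$, the products of length $k$ span all matrices. They are Kraus operators for $T^k$, where $T=\Tr B'$, and thus $T^k$ has a positive definite Choi matrix.

The tensor $B=\Lambda_p(B')=(1-p)B'+(p/d)\one_1T$ is completely positive and generates $(\rho_N)$. Since $B^k-(p/d)^k\one_kT^k$ is completely positive, $B$ is faithful. \hfill$\Box$

\section{Construction of the block Markov model}\label{sec:construction}

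Throughout this section $A$ is robustly positive, with neighborhood $\cU$. Long products of tensors near $A$ turn out to be sums of positive rank one terms, while for short products only the trace is positive. We separate the two by a factorization and divide the short products into many small copies. A rotation then replaces these copies by their trace, up to a negligible error. The operators $\rho_N$ are preserved exactly at each step.

\subsection{Reduction to polynomial matrices}

We work with matrices over the algebra $\prod_kH_k$ of formal series. Let $\partial$ be the derivation that multiplies $H_k$ by $k$, and let $\Sym$ be the average over cyclic shifts in each degree. Then $\Sym\tr(MM')=\Sym\tr(M'M)$. For an invertible square matrix $M$ put
\[
\chi(M)=-\Sym\tr(M^{-1}\partial M).
\]
The Leibniz rule gives $\chi(MM')=\chi(M)+\chi(M')$. For a block triangular matrix with invertible diagonal blocks, $\chi$ is the sum of its values on those blocks. Block elimination therefore gives
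\begin{equation}\label{eq:schur}
\chi\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}=\chi(M_{22})+\chi(M_{11}-M_{12}M_{22}^{-1}M_{21})
\end{equation}
whenever the matrix and $M_{22}$ are invertible. Eliminating in both orders, we also get
\begin{equation}\label{eq:sylvester}
\chi(I-MM')=\chi(I-M'M)
\end{equation}
for rectangular matrices $M$ and $M'$ such that $M'$ has no constant term.

For a tensor we have $\chi(I-A)=\sum_N\rho_N(A)$. Now let $Q$ be a square matrix over $H$ without constant term. Draw an edge of length $k$ from $i$ to $j$ for each nonzero homogeneous component, of degree $k$, of $Q_{ij}$, and let the edge carry that component. The part of degree $N$ of
\[
\chi(I-Q)=\Sym\tr\sum_{j\ge0}(\partial Q)Q^j
\]
is $\sum k_{e_1}\Sym(X_{e_1}\cdots X_{e_j})$, summed over the closed walks of total length $N$. This equals (\ref{eq:tiling}), because the latter is translation invariant. It therefore suffices to find $Q$ such that
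\begin{itemize}
\item[(Q1)] $\chi(I-Q)=\chi(I-A)$;
\item[(Q2)] every entry of $Q$ is nonzero, every nonzero homogeneous component is positive definite, and some diagonal entry has a component of degree one.
\end{itemize}

\subsection{Boundary vectors and cuts}

\begin{lemma}\label{lem:boundary}
There are open balls $\cX,\cY\subset\bbR^D$, with centers $u$ and $v$, such that $y^Tx>1$ and
\[
y^TA_1\cdots A_k\,x>0
\]
for all $x\in\cX$, $y\in\cY$, $k\ge1$ and $A_1,\ldots,A_k\in\cU$.
\end{lemma}

\noindent{\bf Proof:} Let $\cK\subset M_D(\bbR)$ be the closed convex cone generated by the nonempty products of matrices $\Tr A'$ with $A'\in\cU$. It has nonempty interior and is closed under products. Partial traces of positive operators are positive, so
\[
\tr(A_1\cdots A_kY)\ge0\qquad(k\ge0,\ A_j\in\cU,\ Y\in\cK).
\]
By Lemma \ref{lem:rankone}, $\cK$ has an interior point $uv^T$, which we scale so that $v^Tu=2$. Choose the balls so that $xy^T\in\cK$ and $y^Tx>1$ on $\cX\times\cY$. Then $y^TA_1\cdots A_kx\ge0$.

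To get strict positivity, write $A_j=A_j'+\eta\one_1uv^T$ with $A_j'\in\cU$ and $\eta>0$ small, and expand. Every term is a product of positive semidefinite factors. The term that contains no $A_j'$ is a positive multiple of $\one_k$. \hfill$\Box$

Call $G=A_1\cdots A_kx$ a {\em right vector} and $\Phi=y^TA_1\cdots A_k$ a {\em left vector}, where $k\ge0$ and $x,y,A_j$ are as in the lemma. Any product $\Phi G$ is homogeneous and positive definite. A {\em cut} is a matrix $GX\Phi$ in which $X\in H_l$ is positive definite and $l\ge1$. Let $\cS$ be the convex cone of finite sums of cuts, including $0$. It is stable under multiplication on either side by elements of $\cU$. It is also closed under products, since
\[
(GX\Phi)(G'X'\Phi')=G\,(X\,\Phi G'\,X')\,\Phi'.
\]

Choose a basis $u_1,\ldots,u_D\in\cX$ of $\bbR^D$ with average $u$, and a basis $v_1,\ldots,v_D\in\cY$ with average $v$. Let $U$ have columns $u_a$, let $V$ have rows $v_a^T$, and let $J$ be the $D\times D$ matrix of ones. Then
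\begin{equation}\label{eq:UV}
uv^T=D^{-2}\,UJV,\qquad\mbox{and all entries of $VU-I$ are positive.}
\end{equation}
Fix $\varepsilon>0$ so small that
\[
R=\varepsilon\one_1uv^T,\qquad C=A-R,\qquad C_0=A-2R
\]
satisfy $C,C_0\in\cU$. Note that $R\in\cS$.

\begin{lemma}\label{lem:cuts}
There is an $\ell\ge1$ such that $C^k\in\cS$ for all $k>\ell$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{eq:UV}), all entries of $U^{-1}(R+C_0/k)V^{-1}$ are positive definite when $k$ is large. Then $R+C_0/k\in\cS$. Expand $C^k=(C_0+R)^k$. The terms with at least two factors $R$ lie in $\cS$. The others add up to
\[
\sum_{j=0}^{k-1}C_0^j\,(R+C_0/k)\,C_0^{k-1-j}\in\cS. \eqno\Box
\]

Absorbing a small term into an interior point of a separable cone, as we have just done, is a familiar device in entanglement theory; see, e.g., \cite{GB}.

\subsection{Separating short and long products}

Fix $\ell$ as in Lemma \ref{lem:cuts} and put $m=3\ell$. Let $n\ge2\ell$ be a large integer and put $L=mn$. Constants in $O(\cdot)$ do not depend on $n$. The next lemma is a finite version of the positivity property of the Weierstrass elementary factors \cite[Lemma 15.8]{Rudin}.

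\begin{lemma}\label{lem:scalar}
Let $q(z)=1-\sum_{k=1}^\ell a_kz^k$ be the Taylor polynomial of degree $\ell$ of $(1-z)^{1/n}$. Then $0<a_k\le1/n$. Moreover, there are polynomials $f$ and $h=\sum_{k=0}^Lh_kz^k$ with the following properties.
\begin{itemize}
\item[(i)] The coefficients of $f$ are nonnegative and vanish in degrees at most $\ell$. Those of $h$ satisfy $h_k\ge1/k!$.
\item[(ii)] We have $q^n(1-f)=1-z+W_1$ and $q^nh=1+W_2$, where $W_1$ and $W_2$ contain only powers $z^k$ with $L<k\le L+n\ell$.
\item[(iii)] The absolute values of the coefficients of each $W_i$ sum to at most $(1+n)(24\ell^3/n^3)^n$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} We have $a_k=\frac1{nk}\prod_{j=1}^{k-1}(1-\frac1{nj})$, which gives the first claim. The function $g=(1-z)^{1/n}$ satisfies $g+n(1-z)g'=0$. For its truncation $q$, only the top coefficient survives:
\[
q+n(1-z)q'=(n\ell-1)a_\ell z^\ell .
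\]
Hence $F=(1-z)q^{-n}$ satisfies $-F'=(n\ell-1)a_\ell z^\ell q^{-n-1}$, a series with nonnegative coefficients. Let $f$ and $h$ be the Taylor polynomials of degree $L$ of $1-F$ and of $q^{-n}$. The coefficients of $q^{-n}$ dominate those of $(1-z/n)^{-n}$, which are at least $1/k!$. This proves (i).

The polynomials $W_1=q^n(1-f-F)$ and $W_2=q^n(h-q^{-n})$ have degree at most $L+n\ell$ and are divisible by $z^{L+1}$. This proves (ii).

Finally, put $\varrho=(n/2\ell)^{1/\ell}\in[1,n]$ and use the submultiplicative norm $\|\sum c_kz^k\|=\sum|c_k|\varrho^k$. We have $\|1-q\|\le\frac12$. Thus $\|q^n\|\le(3/2)^n$, $\|q^{-n}\|\le2^n$ and $\|F\|\le(1+n)2^n$, so that $\|W_i\|\le(1+n)3^n$. Multiplying by $\varrho^{-L}=(2\ell/n)^{3n}$ gives (iii). \hfill$\Box$

Now substitute $C$ for $z$, and define
\[
E=f(C)+h(C)R,\qquad W=W_1(C)-W_2(C)R,\qquad b=C^m/n .
\]
Since $A=C+R$, part (ii) gives
\begin{equation}\label{eq:factor}
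I-A=q(C)^n(I-E)-W .
\end{equation}

We first record what is positive about $E$. By Lemma \ref{lem:cuts}, $f(C)\in\cS$. Also $C^{k-1}R-R^k\in\cS$, and $R^k$ is a positive multiple of $\one_kUJV$. Since $h_{k-1}\ge1/(k-1)!$, there is a $\sigma>0$, independent of $n$, such that
\begin{equation}\label{eq:slack}
E=E_1+USV,\qquad E_1\in\cS,\qquad S=\sigma(\one_1+\cdots+\one_m)J .
\end{equation}

Next we show that $W$ is negligible. Write $W_i=\sum_{j=0}^{n-1}z^{m(n+j)}w_{ij}$, where $w_{1j}$ has degrees $1,\ldots,m$ and $w_{2j}$ has degrees $0,\ldots,m-1$. Then
\begin{equation}\label{eq:W}
W=\sum_{j=0}^{n-1}b^{\,n+j}r_j,\qquad r_j=n^{n+j}\big(w_{1j}(C)-w_{2j}(C)R\big).
\end{equation}
Each $r_j$ has degrees $1,\ldots,m$. By (iii), its norm is $O\big(n(24\ell^3/n)^n\big)$, hence $O(n^{-2})$, uniformly in $j$.

We realize (\ref{eq:factor}) as a Schur complement. Let $Z$ be the upper bidiagonal matrix of $(2n-1)\times(2n-1)$ blocks, each of size $D$, with
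\[
Z_{ii}=I-q(C)\ \ (i\le n),\qquad Z_{ii}=0\ \ (i>n),\qquad Z_{i,i+1}=b .
\]
Let $\beta$ be the block row $(b,0,\ldots,0)$. Let $\gamma$ be the block column with $\gamma_{n+j}=r_j$ for $0\le j<n$ and zeros elsewhere. Put
\[
P=\begin{pmatrix}E&\beta\\ \gamma&Z\end{pmatrix},
\]
a matrix of size $2nD$. Since $b$ commutes with $q(C)$, the $(1,n+j)$ block of $(I-Z)^{-1}$ is $q(C)^{-n}b^{\,n+j-1}$. By (\ref{eq:W}), $\beta(I-Z)^{-1}\gamma=q(C)^{-n}W$. Hence (\ref{eq:schur}) and (\ref{eq:factor}) give
\begin{equation}\label{eq:P}
\chi(I-P)=n\chi(q(C))+\chi\big(I-E-q(C)^{-n}W\big)=\chi(I-A).
\end{equation}

\subsection{The solution to the purification problem}

With $\hat U=\diag(U,I)$ and $\hat V=\diag(V,I)$, equation (\ref{eq:slack}) gives
\begin{equation}\label{eq:Y}
P=\begin{pmatrix}E_1&0\\0&0\end{pmatrix}+\hat UY\hat V,\qquad
Y=\begin{pmatrix}S&U^{-1}\beta\\ \gamma V^{-1}&Z\end{pmatrix}.
\end{equation}
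It remains to make $Y$ positive entry by entry. Let $O_1=I_D\otimes(1,\ldots,1)/\sqrt{2n}$, a $D\times2nD$ matrix with orthonormal rows.

\begin{lemma}\label{lem:rotation}
For all large $n$ there is a real orthogonal matrix $O$ of size $2nD$, whose first $D$ rows form $O_1$, such that every entry of $O^TYO$ has a positive definite component in each of the degrees $1,\ldots,m$, and no other components.
\end{lemma}

\noindent{\bf Proof:} Complete $O_1$ to an orthogonal matrix by rows $O_2$, and put $r=(2n-1)D$. Let $O$ have the rows of $O_1$ followed by those of $\Omega O_2$, where $\Omega$ is Haar distributed on $SO(r)$.

Write $Y=\diag(S,0)+Y'$. The first summand contributes $\frac{\sigma}{2n}(\one_1+\cdots+\one_m)$ to every entry of $O^TYO$. Expand $Y'$ in a fixed basis of $H_1\oplus\cdots\oplus H_m$. Each coefficient is a real matrix of operator norm $O(1/n)$. Indeed, $Z$ is bidiagonal with blocks of norm $O(1/n)$, $\beta$ has one such block, and $\gamma$ has $n$ blocks of norm $O(n^{-2})$.

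The mean of $\Omega$ is zero, and the mean of $\Omega^TZ\Omega$ is $r^{-1}(\tr Z)I$. Moreover,
\[
\tr Z=\sum_{k=1}^\ell na_k\,\tr C^k
\]
is bounded in $n$, and it is positive semidefinite in each degree because $C\in\cU$. Since $O_2^TO_2=I-O_1^TO_1$, the $(i,j)$ entry of $O^TY'O$ has mean
\[
r^{-1}(\tr Z)\big(\delta_{ij}-(O_1^TO_1)_{ij}\big)=r^{-1}(\tr Z)\,\delta_{ij}+O(n^{-2}).
\]

Each real coefficient of this entry is a $\kappa$-Lipschitz function of $\Omega$ in the Hilbert--Schmidt metric, with $\kappa=O(1/n)$. Such a function deviates from its mean by $t$ or more with probability at most $2\exp(-(r-2)t^2/24\kappa^2)$ \cite[Theorem 5.17]{Meckes}. For $t=n^{-5/4}$ this is at most $2e^{-c\sqrt n}$, with $c>0$. There are only $O(n^2)$ coefficients. So, for large $n$, some $\Omega$ satisfies
\[
(O^TYO)_{ij}=\frac{\sigma}{2n}(\one_1+\cdots+\one_m)+r^{-1}(\tr Z)\,\delta_{ij}+O(n^{-5/4})
\]
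for all $i,j$, where the error has degrees $1,\ldots,m$. The first term dominates the error in each degree. \hfill$\Box$

\noindent{\bf Proof that (a) implies (b):} Fix $n$ and $O$ as in Lemma \ref{lem:rotation}. Write $E_1=\sum_iG_iX_i\Phi_i$ as a sum of cuts. Let $G$ be the matrix with columns $G_i$, let $\Phi$ have rows $\Phi_i$, and let $X=\diag(X_i)$. By (\ref{eq:Y}), $P=\mathbf G\mathbf X\mathbf\Phi$, where
\[
\mathbf G=\left(\begin{pmatrix}G\\0\end{pmatrix}\ \ \hat UO\right),\qquad
\mathbf X=\begin{pmatrix}X&0\\0&O^TYO\end{pmatrix},\qquad
\mathbf\Phi=\begin{pmatrix}(\Phi\ \ 0)\\ O^T\hat V\end{pmatrix}.
\]
Put $Q=\mathbf X\mathbf\Phi\mathbf G$. It has no constant term, and (Q1) follows from (\ref{eq:sylvester}) and (\ref{eq:P}). Next,
\[
\mathbf\Phi\mathbf G=\begin{pmatrix}\Phi G&\Phi UO_1\\ O_1^TVG&\ I+O_1^T(VU-I)O_1\end{pmatrix}.
\]
Each column of $O_1$ is a positive multiple of a coordinate vector. So every entry of the first three blocks is a positive multiple of a left vector times a right vector, and is positive definite by Lemma \ref{lem:boundary}. The entries of the last block are positive real numbers by (\ref{eq:UV}).

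Together with Lemma \ref{lem:rotation}, this shows that every entry of $Q$ is a nonempty sum of homogeneous positive definite elements. The entries of the last diagonal block of $Q$ have components of degree one. Thus (Q2) holds, and the proof of Theorem \ref{thm:main} is complete. \hfill$\Box$

\section{Noisy states and generic tensors}\label{sec:noise}

Applying a channel $\Lambda$ to every site replaces the tensor $A$ by $\Lambda(A)$, since $\Lambda^{\otimes N}(\rho_N(A))=\rho_N(\Lambda(A))$.

\begin{thm}\label{thm:noise}
Let $A$ be a normal positive tensor with $\rho_N(A)\ne0$ for all $N$. Let $\Lambda$ be a single-site channel with positive definite Choi matrix, for instance $\Lambda_p$ with any $0<p\le1$. Then $\Lambda(A)$ is robustly positive. In particular, the family $\Lambda^{\otimes N}(\rho_N(A))$ has a purification valid for all $N$.
\end{thm}

\noindent{\bf Proof:} Let $\cC_k$ consist of the matrices $\Gamma(A^k)$, where $\Gamma$ is a completely positive map on $k$ sites. Their traces $\Gamma(\rho_k(A))$ are positive semidefinite. Also $\Gamma(A^k)\Gamma'(A^l)=(\Gamma\otimes\Gamma')(A^{k+l})$.

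For large $k$ the entries of $A^k$ are linearly independent. Then $\Gamma\mapsto\Gamma(A^k)$ maps the space of linear maps on $H_k$ onto $M_D(H_k)$, and is therefore open. The Choi matrix of $\Lambda^{\otimes k}$ is positive definite, so $\Lambda(A)^k=\Lambda^{\otimes k}(A^k)$ is an interior point of $\cC_k$. For the same reason, $\Lambda^{\otimes N}$ takes the nonzero positive operator $\rho_N(A)$ to a positive definite one. Now apply Lemma \ref{lem:criterion} and Theorem \ref{thm:main}. \hfill$\Box$

\begin{remark}\label{rem:complex}{\em
Theorem \ref{thm:noise} also covers normal positive tensors $A=\sum_aX_aA_a$ with complex matrices $A_a$, because these are real in a suitable basis. To see this, let $\fA$ be the real span of the nonempty products of the $A_a$. The trace is real on $\fA$, and $\fA+i\fA=M_D(\bbC)$. If $Y\in\fA\cap i\fA$, then $\tr YY'$ is both real and imaginary for all $Y'\in\fA$, so $Y=0$. Thus $\fA$ is a real form. Consider the closed convex cone generated by the matrices $\varphi(A^N)$, where $\varphi$ is a positive functional on $H_N$. It satisfies the hypotheses of Lemma \ref{lem:rankone}, so $\fA$ contains a rank one matrix $uv^T$. Then $\bbC^D=\fA u\oplus i\fA u$, and all $A_a$ are real in a basis of the invariant real subspace $\fA u$.}
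\end{remark}

\begin{thm}\label{thm:generic}
Let $d\ge2$ and $D\ge1$. The set $\cN\subset M_D(H_1)$ of tensors that are positive but not robustly positive is closed, nowhere dense, and of Lebesgue measure zero. A tensor outside $\cN$ is positive if and only if it has a purification.
\end{thm}

\noindent{\bf Proof:} Positivity is a closed condition and robust positivity is an open one, so $\cN$ is closed.

Normal tensors exist: let one of the matrices $A_a$ be the identity, and let two others generate $M_D(\bbR)$. Hence the tensors that are not normal lie in the zero set of a nonzero polynomial. For each $N$ the same is true of the tensors with $\Tr\rho_N(A)=0$. Remove these null sets from $\cN$, and call the remainder $\cN'$.

Write $A=d^{-1}\one_1T+sA^\circ$, where $T=\Tr A$, $s\ge0$, and $A^\circ$ is a unit vector with $\Tr A^\circ=0$. Suppose that, for the same $T$ and $A^\circ$, two values $0<s_1<s_2$ give points of $\cN'$. The first point is the image of the second under $\Lambda_p$ with $p=1-s_1/s_2$. By Theorem \ref{thm:noise} it is robustly positive, a contradiction. So $\cN'$ meets each open ray at most once, and Fubini's theorem in polar coordinates shows that it is null.

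A closed null set is nowhere dense. The last assertion follows from Theorem \ref{thm:main}. \hfill$\Box$

The same exceptional set confines the undecidability of positivity on rings, which was proved in \cite{DCCWP}.

\begin{cor}
There is an algorithm that takes a rational tensor $A$, halts whenever $A\notin\cN$, and on halting decides correctly whether $A$ is positive.
\end{cor}

\noindent{\bf Proof:} We run the two searches of \cite{DCCWP} in parallel. The first tests $\rho_N(A)\ge0$ for $N=1,2,\ldots$ The second looks for a purification $B$ with $D'=1,2,\ldots$ The span of the nonempty products of the matrices $A_a\oplus B_a$ is reached by products of length at most $D^2+D'^4$. So it suffices to impose $\rho_N(A)=\rho_N(B)$ for $N\le D^2+D'^4$. For each $D'$ this is a finite semialgebraic problem, which is decidable by Tarski's theorem. By Theorem \ref{thm:generic}, one of the searches ends if $A\notin\cN$. \hfill$\Box$

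\section{Examples of states without a purification}\label{sec:examples}

Let $d=3$ and identify diagonal operators with vectors. Put
\[
\theta_1=(8,1,1),\quad\theta_2=(1,8,1),\quad\theta_3=(1,1,8),\quad\theta_4=(2,2,-2),
\]
and let $A=\diag(\theta_1,\theta_2,\theta_3,\theta_4)$. Then $\rho_N(A)=\sum_k\theta_k^{\otimes N}$ is diagonal. For a word $w=w_1\cdots w_N$ and a vector $\theta$, write $\theta^w=\prod_j\theta(w_j)$. If $w$ contains the letter $a$ exactly $n_a$ times, the corresponding entry of $\rho_N(A)$ is
\[
\sum_k\theta_k^w=8^{n_1}+8^{n_2}+8^{n_3}\pm2^N\ge3\cdot2^N-2^N>0,
\]
by the inequality of arithmetic and geometric means. So $A$ is positive.

For a second example, add a fourth level and put $\tilde A=A+|4\rangle\langle4|\,J$, where $J$ is the $4\times4$ matrix of ones. The entry of $\rho_N(\tilde A)$ at a word that contains the letter $4$ is a product of numbers $\sum_k\theta_k^w$, one for each of the cyclic gaps $w$ between occurrences of that letter. Thus $\rho_N(\tilde A)>0$. The vectors $\theta_k^{\otimes l}$ are linearly independent for $l\ge3$. So products of $l$ of the first three matrices span all diagonal matrices, and $\tilde A$ is normal.

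\begin{thm}\label{thm:examples}
(i) For $0\le p<1/5$, there are no completely positive tensor $B$ and constants $c_N>0$ such that $\rho_N(B)=c_N\Lambda_p^{\otimes N}(\rho_N(A))$ for all $N$.

(ii) There are no such $B$ and $c_N$ with $\rho_N(B)=c_N\rho_N(\tilde A)$ for all $N$.
\end{thm}

Thus Theorem \ref{thm:noise} fails without normality, and it fails without noise.

\noindent{\bf Proof:} Part (ii) follows from (i) with $p=0$, by restricting the physical index of $K^{s\alpha}$ to $s\le3$. For (i), rename $\Lambda_p(\theta_k)$ as $\theta_k$. The four vectors are pairwise nonproportional, and $\theta_4$ has entries of both signs. For $k\le3$, $a\ne k$ and any $a'$,
\begin{equation}\label{eq:gap}
\theta_k(a)=1+\tfrac{7p}3<2-\tfrac{8p}3\le|\theta_4(a')| .
\end{equation}

Suppose that $B$ exists. Bring the matrices $K^{s\alpha}$ to block triangular form with irreducible or zero diagonal blocks $K_i^{s\alpha}$. Deleting the off-diagonal blocks does not change $\Psi_N$. The maps $B_a(\omega)=\sum_\alpha K^{a\alpha}\omega(K^{a\alpha})^\dagger$ on complex matrices then split into the blocks
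\[
B_a^{ij}(\omega)=\sum_\alpha K_i^{a\alpha}\omega(K_j^{a\alpha})^\dagger .
\]
Writing $B_w=B_{w_1}\cdots B_{w_N}$, we have $\tr B_w=c_N\sum_k\theta_k^w$.

We first determine the joint spectrum. The trace of $B_w$ does not depend on the order of the letters. So all elements of the ideal generated by the commutators $[B_a,B_{a'}]$ have trace zero, and are therefore nilpotent. By McCoy's theorem \cite{McCoy}, the $B_a$ are simultaneously triangularizable. Their joint eigenvalues $z\in\bbC^3$ satisfy
\[
\sum_zz^{\otimes N}=c_N\sum_k\theta_k^{\otimes N}.
\]
High tensor powers of finitely many pairwise nonproportional vectors are linearly independent. Also, a finite multiset of nonzero numbers is determined by its power sums of all high orders. It follows that the nonzero joint eigenvalues are exactly the vectors $\mu\theta_k$, where $1\le k\le4$ and $\mu$ runs through one nonempty multiset $\fm$. Let $\mu_*=\max_{\mu\in\fm}|\mu|$.

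Next consider a nonzero block $K_i$. The map $T_i=\sum_aB_a^{ii}$ is completely positive and irreducible. By the theorem of Evans and H\o egh-Krohn \cite{EHK}, its spectral radius is a positive simple eigenvalue with positive definite right and left eigenmatrices $X$ and $Y$. Normalize them so that $\tr YX=1$. The spectral projection $\Pi(\omega)=\tr(Y\omega)X$ is a polynomial in $T_i$. In a triangularizing basis it is therefore triangular, with a single nonzero diagonal entry, equal to one. Consequently, for some joint eigenvalue $z$,
\[
\tr\big(Y B^{ii}_w(X)\big)=\tr(\Pi B_w^{ii})=z^w\qquad\mbox{for all words }w.
\]
This $z$ is nonzero and has nonnegative entries. So $z=\mu\theta_{k(i)}$ with $k(i)\le3$ and $0<\mu\le\mu_*$. Since $X,Y>0$, there is a constant $c$ such that
\[
\sum_{\alpha_1,\ldots,\alpha_N}\|K_i^{a\alpha_1}\cdots K_i^{a\alpha_N}\|_{\rm HS}^2\le c\,\big(\mu_*\theta_{k(i)}(a)\big)^N
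\]
for all $a$ and $N$. By the Cauchy--Schwarz inequality, the spectral radius of $B_a^{ij}$ is at most $\mu_*\sqrt{\theta_{k(i)}(a)\,\theta_{k(j)}(a)}$.

Finally, a joint eigenvalue $\mu\theta_4$ with $|\mu|=\mu_*$ occurs in some block $B^{ij}$, with $K_i$ and $K_j$ nonzero. Choose a letter $a$ different from $k(i)$ and $k(j)$. Then $|\theta_4(a)|\le1+7p/3$, contrary to (\ref{eq:gap}). \hfill$\Box$

\section{Concluding remarks}

For translation invariant states on rings, the gap between positivity and purifiability lies entirely on the boundary of the set of positive tensors, up to a null set of tensors that are not normal or that generate a zero operator. Everywhere outside the null set $\cN$, a positive tensor has an exact purification, and its states are mixtures of products of bounded blocks. Every normal tensor that generates a state on each ring acquires these properties under arbitrarily weak noise. The first example of Section \ref{sec:examples} shows that, without normality, the obstruction can survive a fixed amount of noise.

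Two matters are left open. We have not classified the purifiable tensors inside $\cN$, where both behaviors occur. Also, the construction is not economical: the bond dimension of the purification depends on the neighborhood $\cU$, and we have not estimated it. Its optimal growth as the noise in Theorem \ref{thm:noise} tends to zero would determine how useful the purified form is for computation.

\begin{thebibliography}{99}
\bibitem{VGC} F. Verstraete, J. J. Garc\'ia-Ripoll and J. I. Cirac, Matrix product density operators: simulation of finite-temperature and dissipative systems, Phys. Rev. Lett. 93, 207204 (2004).
\bibitem{ZV} M. Zwolak and G. Vidal, Mixed-state dynamics in one-dimensional quantum lattice systems: a time-dependent superoperator renormalization algorithm, Phys. Rev. Lett. 93, 207205 (2004).
\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, Finitely correlated states on quantum spin chains, Commun. Math. Phys. 144, 443 (1992).
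\bibitem{DSPC} G. De las Cuevas, N. Schuch, D. P\'erez-Garc\'ia and J. I. Cirac, Purifications of multipartite states: limitations and constructive methods, New J. Phys. 15, 123021 (2013).
\bibitem{KGE} M. Kliesch, D. Gross and J. Eisert, Matrix-product operators and states: NP-hardness and undecidability, Phys. Rev. Lett. 113, 160503 (2014).
\bibitem{DCCWP} G. De las Cuevas, T. S. Cubitt, J. I. Cirac, M. M. Wolf and D. P\'erez-Garc\'ia, Fundamental limitations in the purifications of tensor networks, J. Math. Phys. 57, 071902 (2016).
\bibitem{FLW} M. Fanizza, J. Lumbreras and A. Winter, Quantum theory in finite dimension cannot explain every general process with finite memory, Commun. Math. Phys. 405, 50 (2024).
\bibitem{MW} A. Monr\`as and A. Winter, Quantum learning of classical stochastic processes: the completely positive realization problem, J. Math. Phys. 57, 015219 (2016).
\bibitem{SCTS} G. Stucchi, J. I. Cirac, R. Trivedi and G. Styliaris, Structure and classification of matrix product quantum channels, arXiv:2603.19866.
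\bibitem{YLC} Y. Yauk, Y. Liu and J. I. Cirac, Structure of matrix product locally purifiable density operators, arXiv:2608.02724.
\bibitem{BH} M. Boyle and D. Handelman, The spectra of nonnegative matrices via symbolic dynamics, Ann. of Math. 133, 249 (1991).
\bibitem{Laffey} T. J. Laffey, A constructive version of the Boyle--Handelman theorem on the spectra of nonnegative matrices, Linear Algebra Appl. 436, 1701 (2012).
\bibitem{WPG} M. M. Wolf and D. P\'erez-Garc\'ia, The inverse eigenvalue problem for quantum channels, arXiv:1005.4545.
\bibitem{KOR} K. H. Kim, N. S. Ormes and F. W. Roush, The spectra of nonnegative integer matrices via formal power series, J. Amer. Math. Soc. 13, 773 (2000).
\bibitem{LLS} T. J. Laffey, R. Loewy and H. \v{S}migoc, Power series with positive coefficients arising from the characteristic polynomials of positive matrices, Math. Ann. 364, 687 (2016).
\bibitem{BCP} A. Bakshi, S. Choi and S. Pilatowsky-Cameo, Entanglement in quantum spin chains is strictly finite at any temperature, arXiv:2602.13386.
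\bibitem{PSBM} S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi and D. Malz, One-dimensional quantum Gibbs states in constant circuit depth, arXiv:2609.35973.
\bibitem{GP} T. T. Georgiou and M. Pavon, Positive contraction mappings for classical and quantum Schr\"odinger systems, J. Math. Phys. 56, 033301 (2015).
\bibitem{Birkhoff} G. Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. 85, 219 (1957).
\bibitem{Vandergraft} J. S. Vandergraft, Spectral properties of matrices which have invariant cones, SIAM J. Appl. Math. 16, 1208 (1968).
\bibitem{GB} L. Gurvits and H. Barnum, Largest separable balls around the maximally mixed bipartite quantum state, Phys. Rev. A 66, 062311 (2002).
\bibitem{Rudin} W. Rudin, {\em Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.
\bibitem{Meckes} E. S. Meckes, {\em The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.
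\bibitem{McCoy} N. H. McCoy, On the characteristic roots of matric polynomials, Bull. Amer. Math. Soc. 42, 592 (1936).
\bibitem{EHK} D. E. Evans and R. H\o egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, J. London Math. Soc. (2) 17, 345 (1978).
\end{thebibliography}

\end{document}
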